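\documentclass[10pt,a4paper,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\parim}{\Pi}
\newcommand{\myparagraph}[1]{\vskip 0.3cm \noindent\textbf{#1.}}

\begin{document}

\title{Regular Separability of Parikh Automata\\ by Counting Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Clemente, Czerwi\'nski, Lasota and Paperman proved that regular separability is decidable for Parikh automata, even if the semilinear constraints are replaced by sets from an arbitrary robust class. We give a short proof of this theorem. It shows that a separator only needs to count the transitions of the product automaton, up to a threshold and modulo a number. This removes the reduction to deterministic automata, the partition by skeletons, and the automaton that counts cycles.
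\end{abstract}

\section{Introduction}

This paper is about separating two languages by a regular one. A set $R$ \emph{separates} sets $L_1$ and $L_2$ if $L_1\subseteq R$ and $L_2\cap R=\emptyset$. Two languages are \emph{regular separable} if some regular language separates them. Two sets of vectors are \emph{unary separable} if they are separated by a unary set, that is, by the Parikh image of a commutative regular language.

\myparagraph{Motivation}
Regular separability is undecidable for context-free languages~\cite{SW}. One of the first positive results beyond regular languages concerns Parikh automata~\cite{KR}, which are finite automata with a constraint on how often a run uses each transition. Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP} reduced their regular separability problem to unary separability of constraints. The latter is decidable for semilinear sets~\cite{CG} and for sections of reachability sets of vector addition systems~\cite{CCLPvas}. Their theorem later became an ingredient of the decision procedure for all languages of vector addition systems~\cite{KM}.

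The proof in~\cite{CCLP} has four stages. It makes both automata deterministic by changing the alphabet, and then passes to their product. Next it partitions the words into regular languages according to the \emph{skeleton} of their run, a notion from~\cite{CFM}. Finally, within each part, it builds a separator from an automaton that counts simple cycles. Later work builds on the same reduction: Rojas Collins, K\"ocher and Zetzsche~\cite{RKZ} use it to prove coNP-completeness in the semilinear case, and Orlikowski and Zetzsche~\cite{OZ} adapt it stage by stage to bidirected systems.

\myparagraph{Our contribution}
We reprove the theorem of~\cite{CCLP} in full generality, working directly in the product of the two nondeterministic automata. We show that the two languages are regular separable exactly when the corresponding sets of \emph{transition} counts in the product are unary separable. To our knowledge this characterization is new. It makes the separator a one-line definition whose regularity is evident, because no automaton has to find cycles in a run. Cycles only serve to parametrize transition counts, and a short extremal argument (Lemma~\ref{l:lift}) shows that the parametrization does not affect separability. As a by-product, for semilinear constraints we get a single instance of unary separability, of polynomial size.

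Several ingredients are not ours. The affine maps $\mu_\pi$ and the pumping argument of Lemma~\ref{l:pump} come from~\cite{CCLP}. Lemma~\ref{l:short} is the usual argument for Parikh's theorem~\cite{Parikh} in the case of finite automata; this existence statement is all that we keep of skeletons. The ``exists--forall'' form of our separator is a direct version of the transfer of separators along homomorphisms in~\cite{CCLP}, which was extended to rational transductions in~\cite{CZ}. The proof of the main theorem does not assume any result of these papers.

\section{Preliminaries}

\myparagraph{Vector sets}
Vectors are indexed by finite sets, and $\leq$, $\min$ and congruences are understood coordinatewise. The \emph{support} of a vector is the set of its nonzero coordinates. For $n\geq 1$ and $x,y\in\N^d$ we write $x\equiv_n y$ if
\[
  x\equiv y \pmod n \qquad\text{and}\qquad \min(x,n)=\min(y,n).
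\]
Thus on each coordinate the two values are equal, or both are at least $n$ and they are congruent modulo $n$. A set is \emph{unary} if it is a union of $\equiv_n$-classes for some $n$.\footnote{These are the Parikh images of commutative regular languages, as intended in~\cite{CCLP}. The formula in the arXiv version of~\cite{CCLP} has the threshold off by one, so that it identifies $0$ with $n$.} Hence $X$ and $Y$ are unary separable if, and only if, for some $n$ no vector of $X$ is $\equiv_n$-equivalent to a vector of $Y$. If this holds for $n$, it holds for all multiples of $n$.

The \emph{Parikh image} $\parim(w)$ of a word $w$ is the vector counting the occurrences of each letter in $w$. For a unary set $U$ the language $\parim^{-1}(U)$ is regular, since $\equiv_n$ has finitely many classes and is compatible with addition.

\myparagraph{Parikh automata}
Let $\A=(Q,I,F,T)$ be a nondeterministic finite automaton with transitions $T\subseteq Q\times\Sigma\times Q$. A \emph{cycle} is a path that ends in its starting state. By a \emph{run} we always mean a path from $I$ to $F$. A path $\rho$ spells a word over $T$, so it has a Parikh image $\parim(\rho)\in\N^T$. Its \emph{label} is the word over $\Sigma$ that it reads.

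For a class $\C$ of vector sets, a \emph{$\C$-Parikh automaton} is a pair $(\A,S)$ with $S\subseteq\N^T$ in $\C$. Its language $L(\A,S)$ consists of the labels of the runs $\rho$ with $\parim(\rho)\in S$. Plain Parikh automata are the case where $\C$ is the class of semilinear sets.

\myparagraph{Circulations}
For $x\in\Z^T$ and $q\in Q$, let $\delta_q(x)$ be the sum of $x$ over the transitions entering $q$, minus its sum over the transitions leaving $q$. If $x$ is the Parikh image of a path then $|\delta_q(x)|\leq 1$. A \emph{circulation} is a vector $x\in\N^T$ with $\delta_q(x)=0$ for all $q$, such as the Parikh image of a cycle. The following fact is standard.

\begin{lemma}\label{l:circ}
Every circulation is a sum of Parikh images of cycles of length at most $|Q|$.
\end{lemma}

\begin{proof}
Let $x\neq 0$ be a circulation. A state entered by a transition in the support of $x$ is also left by one, so we can follow such transitions until a state first repeats. This closes a nonempty cycle $c$ of length at most $|Q|$ with $\parim(c)\leq x$. Continue with the smaller circulation $x-\parim(c)$.
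\qed
\end{proof}

\section{Main result}

A map $\N^k\to\N^\ell$ is \emph{affine} if it has the form $v\mapsto Mv+u$, where the matrix $M$ and the vector $u$ have entries in $\N$. Following~\cite{CCLP}, we call $\C$ \emph{robust} if it is effectively closed under inverse images of affine maps and unary separability of sets from $\C$ is decidable.

\begin{theorem}[\cite{CCLP}]\label{thm:main}
For every robust class $\C$, it is decidable whether the languages of two given $\C$-Parikh automata are regular separable.
\end{theorem}

Fix $L_i=L(\A_i,S_i)$ for $i=1,2$, and let $T_i$ be the set of transitions of $\A_i$. Let $\A=(Q,I,F,T)$ be the product of $\A_1$ and $\A_2$. Its transitions are the pairs in $T_1\times T_2$ that read the same letter, and its runs are the pairs $(\rho_1,\rho_2)$ of runs of $\A_1$ and $\A_2$ with the same label. Let $P\subseteq\N^T$ be the set of Parikh images of runs of $\A$. Let $\psi_i:\N^T\to\N^{T_i}$ be the linear map induced by the $i$-th projection, so that it sends the Parikh image of $(\rho_1,\rho_2)$ to $\parim(\rho_i)$. Put
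\[
  X_i=P\cap\psi_i^{-1}(S_i).
\]
Note that a run of $\A$ with Parikh image in $X_i$ has its label in $L_i$.

The sets $X_i$ need not belong to $\C$, so we parametrize $P$ by affine maps. Call a run $\pi$ of $\A$ \emph{short} if its length is less than $|Q|^2$. For such $\pi$, let $C_\pi$ be the set of cycles of length at most $|Q|$ that start in a state visited by $\pi$, and define
\[
  \mu_\pi:\N^{C_\pi}\to\N^T,\qquad
  \mu_\pi(a)=\parim(\pi)+\sum_{c\in C_\pi}a[c]\cdot\parim(c).
\]
Let $\pi(a)$ be the run obtained from $\pi$ by inserting $c^{a[c]}$, for every $c\in C_\pi$, where $\pi$ first visits the starting state of $c$. Cycles with the same starting state are inserted in a fixed order. The Parikh image of $\pi(a)$ is $\mu_\pi(a)$, so $\mu_\pi$ takes its values in $P$.

\begin{theorem}\label{thm:char}
For arbitrary sets $S_1$ and $S_2$, the following are equivalent:
\begin{enumerate}
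\item[(1)] $L_1$ and $L_2$ are regular separable;
\item[(2)] $\mu_\pi^{-1}(X_1)$ and $\mu_\pi^{-1}(X_2)$ are unary separable for every short run $\pi$;
\item[(3)] $X_1$ and $X_2$ are unary separable.
\end{enumerate}
\end{theorem}

\myparagraph{Proof of Theorem~\ref{thm:main}}
Since $\mu_\pi$ takes its values in $P$, the set $\mu_\pi^{-1}(X_i)$ is the inverse image of $S_i$ under the affine map $\psi_i\circ\mu_\pi$. There are finitely many short runs, so robustness allows us to decide condition~(2).
\qed

\medskip
It remains to prove Theorem~\ref{thm:char}. Section~\ref{sec:sep} shows $(3)\Rightarrow(1)\Rightarrow(2)$, and Section~\ref{sec:lift} shows $(2)\Rightarrow(3)$. Consequences for concrete classes are in Section~\ref{sec:app}.

\section{From unary to regular separators and back}\label{sec:sep}

We begin with the construction of the separator.

\begin{lemma}\label{l:sep}
Condition (3) implies condition (1).
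\end{lemma}

\begin{proof}
Let $U$ be a unary set separating $X_1$ and $X_2$. Define $R$ as the set of words $w$ such that
\begin{quote}
there is a run $\rho_1$ of $\A_1$ over $w$ such that, for all runs $\rho_2$ of $\A_2$ over $w$, the Parikh image of the run $(\rho_1,\rho_2)$ of $\A$ is in $U$.
\end{quote}
If $w\in L_1$, choose $\rho_1$ over $w$ with $\parim(\rho_1)\in S_1$. Every run $(\rho_1,\rho_2)$ then has its Parikh image in $X_1\subseteq U$, so $w\in R$. If $w\in L_2$, choose $\rho_2$ over $w$ with $\parim(\rho_2)\in S_2$. Every run $(\rho_1,\rho_2)$ then has its Parikh image in $X_2$, hence outside $U$, so $w\notin R$.

Finally, $R$ is regular. The runs of $\A$ with Parikh image outside $U$ form a regular language over $T$. To obtain $R$, project this language to $T_1^*$, remove the result from the regular language of runs of $\A_1$, and take labels.
\qed
\end{proof}

In the other direction we pump cycles.

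\begin{lemma}\label{l:pump}
Condition (1) implies condition (2).
\end{lemma}

\begin{proof}
Let $R$ be a regular language separating $L_1$ and $L_2$. Choose $n\geq1$ with $m^n=m^{2n}$ for all elements $m$ of its syntactic monoid, so that $m^i=m^j$ whenever $i\equiv_n j$. Fix a short run $\pi$. For a suitable enumeration $c_1,\ldots,c_k$ of $C_\pi$, the label of $\pi(a)$ has the form
\[
  u_0\,v_1^{a[c_1]}\,u_1\cdots v_k^{a[c_k]}\,u_k,
\]
where the words $u_j$ and $v_j$ do not depend on $a$. Whether this label is in $R$ therefore depends only on the $\equiv_n$-class of $a$. The label is in $L_1\subseteq R$ if $\mu_\pi(a)\in X_1$, and it is in $L_2$, hence outside $R$, if $\mu_\pi(a)\in X_2$. So no vector of $\mu_\pi^{-1}(X_1)$ is $\equiv_n$-equivalent to a vector of $\mu_\pi^{-1}(X_2)$.
\qed
\end{proof}

\section{Counting cycles reduces to counting transitions}\label{sec:lift}

This section establishes the remaining implication.

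\begin{lemma}\label{l:last}
Condition (2) implies condition (3).
\end{lemma}

We need two facts about the maps $\mu_\pi$. The first is that their images cover $P$.

\begin{lemma}\label{l:short}
For every run $\rho$ of $\A$ there is a short run $\pi$ that visits the same states as $\rho$ and such that $\parim(\rho)$ is in the image of $\mu_\pi$.
\end{lemma}

\begin{proof}
A run that is not short has more than $|Q|^2$ prefixes. Two of them end in the same state and visit the same number of states, hence the same set of states. Cutting out the cycle between them leaves a shorter run that visits the same states. By repeating this we get from $\rho$ to a short run $\pi$. The difference $\parim(\rho)-\parim(\pi)$ is a circulation that uses only transitions of $\rho$. By Lemma~\ref{l:circ} it is a sum of Parikh images of cycles from $C_\pi$.
\qed
\end{proof}

The second is the heart of the proof: equivalent transition counts come from equivalent cycle counts.

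\begin{lemma}\label{l:lift}
For every $n\geq3$ there is $N\geq 1$ with the following property. If $x,y\in P$ and $x\equiv_N y$, then $x=\mu_\pi(a)$ and $y=\mu_\pi(b)$ for some short run $\pi$ and some vectors $a\equiv_n b$.
\end{lemma}

\begin{proof}
Consider the finitely many vectors $\mu_\pi(r)$, where $\pi$ is short and all entries of $r$ are below $2n$. Let $N$ be a positive multiple of $n$ that bounds all their entries.

Let $x,y\in P$ with $x\equiv_N y$; in particular $x$ and $y$ have the same support. By Lemma~\ref{l:short}, applied to a run with Parikh image $x$, there is a short run $\pi$ that visits both ends of every transition in this support and has $x$ in the image of $\mu_\pi$. Call an entry of a vector \emph{large} if it is at least $n$. Among all $a$ with $\mu_\pi(a)\in\{x,y\}$, choose one with as many large entries as possible. From here on $x$ and $y$ play symmetric roles, so assume that $\mu_\pi(a)=x$.

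Obtain $r$ from $a$ by reducing every large entry modulo $n$ into the interval $[n,2n)$, and put $z=\mu_\pi(r)$. Since $r\leq a$ and $r\equiv a\pmod n$, the choice of $N$ gives
\[
  z\leq\min(x,N)=\min(y,N)\leq y
  \qquad\text{and}\qquad
  z\equiv x\equiv y\pmod n .
\]
Hence $y=z+ne$ for some $e\in\N^T$. Both $y$ and $z$ are Parikh images of runs, so $n\cdot|\delta_q(e)|\leq2$ for every state $q$. As $n\geq3$, the vector $e$ is a circulation. Its support is contained in that of $y$, so Lemma~\ref{l:circ} gives $e=\sum_{c\in C_\pi}\ell[c]\cdot\parim(c)$ for some $\ell\in\N^{C_\pi}$.

Put $b=r+n\ell$. Then $\mu_\pi(b)=z+ne=y$ and $b\equiv a\pmod n$. Every entry that is large in $a$ is large in $r$, and hence in $b$. By the choice of $a$, the vector $b$ has no other large entries. Therefore $a\equiv_n b$.
\qed
\end{proof}

\myparagraph{Proof of Lemma~\ref{l:last}}
There are finitely many short runs. By (2), taking a common multiple, we find $n\geq3$ such that for every short $\pi$ no vector of $\mu_\pi^{-1}(X_1)$ is $\equiv_n$-equivalent to a vector of $\mu_\pi^{-1}(X_2)$. Let $N$ be given by Lemma~\ref{l:lift}. Then no $x\in X_1$ and $y\in X_2$ satisfy $x\equiv_N y$, which proves (3).
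\qed

\medskip
This completes the proof of Theorem~\ref{thm:char}, and with it the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

Semilinear sets form a robust class, and so do sections of reachability sets of vector addition systems. This is verified in~\cite{CCLP}, using the decidability results of~\cite{CG} and~\cite{CCLPvas}. Theorem~\ref{thm:main} thus gives both applications of~\cite{CCLP}.

\begin{corollary}[\cite{CCLP}]
Regular separability is decidable for plain Parikh automata, and for Parikh automata whose constraints are sections of reachability sets of vector addition systems.
\end{corollary}

For plain Parikh automata one can also test condition (3) directly. Unary separability of two sets defined by existential Presburger formulas is in coNP~\cite[Theorem~3.1]{RKZ}. The coNP bound for Parikh automata in~\cite{RKZ} takes a further construction, because vectors that count cycles have exponential dimension. Vectors that count transitions have dimension at most $|T_1|\cdot|T_2|$, and for automata as defined here the bound follows at once.

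\begin{corollary}
For Parikh automata with constraints given by existential Presburger formulas, regular separability reduces in polynomial time to one instance of unary separability of sets given by such formulas. In particular, it is in coNP.
\end{corollary}

\begin{proof}
An existential Presburger formula for the Parikh image of the language of a finite automaton can be computed in polynomial time~\cite[Theorem~1]{SSMH}. Applied to $\A$ with every transition labelled by itself, this gives a formula for $P$, and hence formulas for $X_1$ and $X_2$. Now use the equivalence of (1) and (3) in Theorem~\ref{thm:char}.
\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFM}
M.~Cadilhac, A.~Finkel, and P.~McKenzie.
Unambiguous constrained automata.
\emph{Int. J. Found. Comput. Sci.}, 24(7), 2013.

\bibitem{CG}
C.~Choffrut and S.~Grigorieff.
Separability of rational relations in $A^*\times\N^m$ by recognizable relations is decidable.
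\emph{Inf. Process. Lett.}, 99(1), 2006.

\bibitem{CCLP}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Regular separability of Parikh automata.
In \emph{ICALP 2017}, LIPIcs 80, 117:1--117:13. arXiv:1612.06233.

\bibitem{CCLPvas}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Separability of reachability sets of vector addition systems.
In \emph{STACS 2017}. arXiv:1609.00214.

\bibitem{CZ}
W.~Czerwi\'nski and G.~Zetzsche.
An approach to regular separability in vector addition systems.
In \emph{LICS 2020}. arXiv:2007.00111.

\bibitem{KM}
E.~Keskin and R.~Meyer.
On the separability problem of VASS reachability languages.
In \emph{LICS 2024}. arXiv:2401.16095.

\bibitem{KR}
F.~Klaedtke and H.~Rue{\ss}.
Monadic second-order logics with cardinalities.
In \emph{ICALP 2003}.

\bibitem{OZ}
{\L}.~Orlikowski and G.~Zetzsche.
Regular separability for bidirected VASS.
arXiv:2611.03313, 2026.

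\bibitem{Parikh}
R.~Parikh.
On context-free languages.
\emph{J. ACM}, 13(4), 1966.

\bibitem{RKZ}
E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche.
The complexity of separability for semilinear sets and Parikh automata.
In \emph{MFCS 2025}, LIPIcs 345, article 38. arXiv:2410.00548.

\bibitem{SSMH}
H.~Seidl, T.~Schwentick, A.~Muscholl, and P.~Habermehl.
Counting in trees for free.
In \emph{ICALP 2004}.

\bibitem{SW}
T.~G. Szymanski and J.~H. Williams.
Noncanonical extensions of bottom-up parsing techniques.
\emph{SIAM J. Comput.}, 5(2), 1976.

\end{thebibliography}

\end{document}
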